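\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\del}{\partial}
\newcommand{\bdel}{\bar\partial}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\ha}{{\textstyle\frac12}}
\newcommand{\tha}{{\textstyle\frac32}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf On strong-coupling correlation functions\\[2mm]
of circular Wilson loops in general position}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}
\begin{abstract}
With a view to computing Wilson loop correlators that have no continuous symmetry, we consider two circular loops in ${\cal N}=4$ super Yang-Mills theory placed arbitrarily in $\mathbb R^4$. Such a pair has three conformal invariants. By separation of variables we construct a family of string surfaces in $AdS_5\times S^5$ in which these three invariants and the angle between the scalar couplings all vary. The action is bilinear in complete elliptic integrals. The correlator with a dilaton operator is an explicit integral which contains the result of Alday and Tseytlin for concentric circles as a special case. For equal scalar couplings we determine which pairs of circles the family reaches, and we prove that every regular minimal annulus ending on two circles either belongs to the family or has a normalizable zero mode. A degenerate limit gives the exact minimal surface ending on two skew straight lines.
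\end{abstract}

\section{Introduction}

At strong coupling, a correlator of Wilson loops and a ``light'' local operator in planar ${\cal N}=4$ super Yang-Mills theory is obtained by integrating a vertex operator over the minimal surface that ends on the loops \cite{malda,bcfm}. The difficult step is to find the surface. Alday and Tseytlin \cite{at} carried out the computation for the dilaton operator and two concentric circles in a plane, and it was extended to other light operators in \cite{hern}. The surface used there is the hyperbolic catenoid of \cite{zar,oz,df}. Its fluctuations were studied in \cite{dk}, and it gives the standard example of the Gross-Ooguri transition to a pair of hemispheres \cite{go}.

Two disjoint circles in a plane can always be made concentric by a conformal transformation. In $\mathbb R^4$ this is only part of the story. A pair of circles has \emph{three} conformal invariants: a ratio of radii $e^{\al_0}$ and two tilt angles $\al_1,\al_2$. The catenoid describes the line $\al_1=\al_2=0$. A second line, $\al_0=0$, $\al_1=\al_2$, corresponds to two Hopf fibres of $S^3$ and was solved in \cite{gmns,nguyen}. In both cases a rotational symmetry reduces the string equations to ordinary differential equations. A generic pair has no continuous symmetry. This is already so for two rings in parallel planes with displaced centres, or for two generic linked rings in $\mathbb R^3$. To our knowledge no surface has been found for such pairs.\footnote{The theta-function solutions of \cite{kz} lie in $AdS_3$ and so describe planar contours. An explicit discrete sequence of minimal annuli in $\mathbb H^4$ which double to Willmore tori was obtained recently in \cite{kw}; we have not compared it with the family found here.} The same is true of the limiting case of two skew lines, which enters the eikonal approach to high-energy scattering and has been treated with an approximate ``generalized helicoid'' \cite{jp,gps}.

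Here we show that the string equations for two circles in general position separate. Each embedding coordinate is a product of two Lam\'e functions, one of $\tau$ and one of $\s$, with different elliptic moduli. The solution, eq.~\eqref{sol}, has four parameters. They match $\al_0,\al_1,\al_2$ and the angle $\theta$ between the scalar couplings of the two loops. Its action is \eqref{area} and the dilaton correlator is \eqref{corr}. For $\theta=0$ we also prove the following statements.
\begin{itemize}
\item[(i)] The family contains a surface ending on a given pair of disjoint oriented circles if and only if $\al_1+\al_2<\pi$ and $\al_0\le\al_*(\al_1,\al_2)$, where $\al_*>0$ is the maximum of an explicit function of one variable.
\item[(ii)] Two linked circles in $\mathbb R^3$ with $\al_1+\al_2<\pi$ bound exactly one surface of the family, and its action is lower than that of the two hemispheres.
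\item[(iii)] Any regular minimal annulus ending on two circles belongs to the family, unless it has a normalizable zero mode.
\end{itemize}
By (iii), the product ansatz misses no non-degenerate saddle with the topology of an annulus.

The two methods we use have precedents. Products of functions of one variable were used to construct minimal Lagrangian tori and special Lagrangian cones in \cite{cu,joyce}, and the functions themselves are those of the Neumann-Rosochatius system familiar from rotating strings \cite{art}. The proof of (iii) follows the idea of Shiffman \cite{shiff}, who studied minimal annuli between circles in flat space by means of a Jacobi field that vanishes on the boundary. Our Jacobi field comes from a higher flow of the integrable hierarchy, as in \cite{ps}.

Section 2 fixes the notation. In section 3 we give the solution, establish (i) and (ii) and compute the correlator. Skew lines are the subject of section 4, and (iii) is proved in section 5. Section 6 lists what remains open. The normal form of a pair of circles is derived in Appendix A.

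\section{Two circular Wilson loops and a dilaton operator}

We describe euclidean $AdS_5=\mathbb H^5$ as the hyperboloid $X\cdot X=-1$ in $\mathbb R^{1,5}$, with
\be
X^0-X^1=\frac1z\,,\qquad X^0+X^1=\frac{z^2+x^2}{z}\,,\qquad (X^2,\dots,X^5)=\frac{(x_1,\dots,x_4)}{z}\,.
\ee
The world sheet is a cylinder with $\s$ periodic. Dots and primes denote $\del_\tau$ and $\del_\s$. In $S^5$ the string moves along a great circle, $\varphi=\sqrt\kappa\,\tau$. Positive $\kappa$ describes loops with different constant scalar couplings, while negative $\kappa$ describes loops carrying angular momentum, as in section 4 of \cite{at}. The conformal gauge equations are
\be\label{eom}
\ddot X+X''=(\dot X^2+X'^2)\,X\,,\qquad \dot X\cdot X'=0\,,\qquad \dot X^2+\kappa=X'^2\equiv g\,.
\ee
The induced metric is $g\,(d\tau^2+d\s^2)$ and the action is $\frac{\sqrt\lambda}{2\pi}\A$, where $\A$ is the area with the perimeter divergence removed. Two hemispheres have $\A=-4\pi$.

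On a given surface, the normalized correlator with a dilaton operator of $S^5$ momentum $j$ and dimension $\Delta=4+j$ is \cite{bcfm,at}
\be\label{vert}
\C(x')=\int d\tau\, d\s\ 2g\,\Big[\frac{z}{z^2+(x-x')^2}\Big]^\Delta e^{ij\varphi}\,.
\ee
We use the normalization of section 3.2 of \cite{at}, where the constant prefactor of the vertex operator is omitted.

Any two disjoint oriented circles can be mapped conformally to (see Appendix A)
\be\label{normal}
\begin{aligned}
C_i:&\quad x_1+ix_2=\cos\chi\,, &\qquad& x_3+ix_4=\sin\chi\,,\\
C_f:&\quad x_1+ix_2=e^{\al_0+i\al_1}\cos\chi\,, && x_3+ix_4=e^{\al_0+i\al_2}\sin\chi\,,
\end{aligned}
\ee
\be\label{domain}
\al_0\ge0\,,\qquad 0\le\al_1\le\al_2\le\pi-\al_1\,,\qquad (\al_0,\al_1)\neq(0,0)\,.
\ee
Here $C_i$ is oriented by increasing $\chi$ and $C_f$ by decreasing $\chi$. For circles in $\mathbb R^3$ one has $\al_0=0$ if they are linked and $\al_1=0$ if they are not.

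\section{Correlation function of two circular Wilson loops in general position and a dilaton operator}

\subsection{Classical solution for surface ending on two arbitrary circles}

The parameters of the solution are four numbers $M,e_0,e_1,e_2$ with
\be\label{range}
0\le e_0\le M\le e_1\le e_2<1\,,\qquad e_0<e_1\,.
\ee
We set
\be\label{defs}
\bar e=e_0+e_1+e_2\,,\qquad \kappa=1+M-\bar e\,,\qquad d_{1,2}=e_{1,2}-e_0\,,\qquad m=1-\frac{d_1}{d_2}\,,
\ee
and $\eta_0=-1$, $\eta_1=\eta_2=1$. The complete elliptic integrals $K$ and $E$ have parameter $M$ unless another argument is shown.

The $\tau$-dependence is governed by
\be
y(\tau)=\frac1{\sn^2(\tau|M)}\,,\qquad 0<\tau<2K\,,\qquad \dot y^2=4Q(y)\,,\qquad Q(y)=y(y-M)(y-1)\,.
\ee
By \eqref{range} the constants $\nu_i=\sqrt{-\eta_iQ(e_i)}$ are real. We define three phases and three vectors,
\be\label{avec}
\phi_i(\tau)=\nu_i\int_0^\tau\frac{d\tau}{y-e_i}\,,\qquad
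\begin{aligned}
a_0&=\sqrt{y-e_0}\ (\cosh\phi_0,\sinh\phi_0,0,0,0,0)\,,\\
a_1&=\sqrt{y-e_1}\ (0,0,\cos\phi_1,\sin\phi_1,0,0)\,,\\
a_2&=\sqrt{y-e_2}\ (0,0,0,0,\cos\phi_2,\sin\phi_2)\,.
\end{aligned}
\ee
The $\s$-dependence is carried by
\be\label{bvec}
(b_0,b_1,b_2)=\Big(\frac{\dn}{\sqrt{d_1}},\frac{\cn}{\sqrt{d_1}},\frac{\sn}{\sqrt{d_2}}\Big)=\frac{(1,\cos\chi,\sin\chi)}{\sqrt D}\,,\qquad D=d_1\cos^2\chi+d_2\sin^2\chi\,.
\ee
The Jacobi functions here have argument $\sqrt{d_2}\,\s$ and parameter $m$. The second form defines the angle $\chi$, which obeys $d\chi=\sqrt D\,d\s$. The period of $\s$ is $\ell=4K(m)/\sqrt{d_2}$. We also need
\be\label{wdef}
w(\s)=e_2-(e_2-e_1)\sn^2=e_0+\frac{d_1d_2}{D}\,,\qquad w'^2=-4(w-e_0)(w-e_1)(w-e_2)\,.
\ee
We claim that
\be\label{sol}
X(\tau,\s)=\sum_{i=0}^2 b_i(\s)\,a_i(\tau)
\ee
solves \eqref{eom}, with
\be\label{metric}
g=y(\tau)-w(\s)\ \ge\ 1-e_2>0\,.
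\ee

To check this, note that the equations satisfied by the Jacobi functions read
\be\label{lameb}
b_i''=(\bar e-e_i-2w)\,b_i\,.
\ee
The vector $a_i$ has length $r=\sqrt{y-e_i}$ and conserved angular momentum $r^2\dot\phi_i=\nu_i$. Its acceleration is therefore parallel to $a_i$, with coefficient
\be\label{radial}
\frac{\ddot r}{r}-\frac{\eta_i\nu_i^2}{r^4}=\frac{Q'(y)}{y-e_i}-\frac{Q(y)-Q(e_i)}{(y-e_i)^2}=2y+e_i-1-M\,.
\ee
When \eqref{lameb} and \eqref{radial} are added, the dependence on $i$ cancels:
\be\label{wave}
\ddot X+X''=\big[2(y-w)-\kappa\big]X\,.
\ee
Next, the second form of \eqref{bvec} gives
\be\label{ids}
\sum_i\eta_ib_i^2=0\,,\qquad \sum_i\eta_ie_ib_i^2=1\,,\qquad \sum_i\eta_ie_i^2b_i^2=\bar e-w\,.
\ee
Since $a_i\cdot a_j=\eta_i(y-e_i)\delta_{ij}$, it follows that
\be\label{checks}
\begin{gathered}
X\cdot X=\sum_i\eta_i(y-e_i)b_i^2=-1\,,\qquad \dot X\cdot X'=\ha\dot y\sum_i\eta_ib_ib_i'=0\,,\\
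X'^2=-X\cdot X''=-\sum_i\eta_i(y-e_i)(\bar e-e_i-2w)\,b_i^2=y-w\,.
\end{gathered}
\ee
Contracting \eqref{wave} with $X$ gives $\dot X^2+X'^2=2(y-w)-\kappa$. Hence $\dot X^2+\kappa=y-w$, and all of \eqref{eom} holds.

In Poincar\'e coordinates the surface is
\be\label{poinc}
\begin{gathered}
z=e^{\phi_0}\sqrt{\frac{D}{y-e_0}}\,,\\
x_1+ix_2=e^{\phi_0+i\phi_1}\sqrt{\frac{y-e_1}{y-e_0}}\,\cos\chi\,,\qquad
x_3+ix_4=e^{\phi_0+i\phi_2}\sqrt{\frac{y-e_2}{y-e_0}}\,\sin\chi\,.
\end{gathered}
\ee
A curve of constant $\tau$ projects to an ellipse, which expands and tilts as $\tau$ grows. At both ends $y\to\infty$ and the ellipse becomes a circle. The surface thus ends on the pair \eqref{normal}, with $\al_i=\phi_i(2K)$ and $\theta=2K\sqrt\kappa$.

\subsection{Boundary data and classical action}

The $\al_i$ are complete elliptic integrals of the third kind. Put $e_0=M\sin^2\psi_0$ and $e_{1,2}=1-(1-M)\sin^2\psi_{1,2}$, with all $\psi_i\in[0,\frac\pi2]$. The standard reductions (\cite{as}, section 17.7) give
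\be\label{angles}
\al_0=2K\,Z(\psi_0|M)\,,\qquad \al_{1,2}=\pi\big[1-\Lambda_0(\psi_{1,2}|M)\big]\,,
\ee
in terms of the Jacobi and Heuman functions
\be
\begin{aligned}
Z(\psi|M)&=E(\psi|M)-\frac EK F(\psi|M)\,,\\
\Lambda_0(\psi|M)&=\frac2\pi\big[K\,E(\psi|1-M)-(K-E)F(\psi|1-M)\big]\,.
\end{aligned}
\ee
As $\psi$ goes from $0$ to $\frac\pi2$, $\Lambda_0$ increases strictly from 0 to 1. Indeed $E\ge(1-M)K$, and
\be\label{mono}
\del_\psi\Lambda_0=\frac2\pi\,\frac{E-(1-M)K\sin^2\psi}{\sqrt{1-(1-M)\sin^2\psi}}\,.
\ee
For given $M$, the angles $0\le\al_1\le\al_2<\pi$ therefore fix $e_1\le e_2$ uniquely. Then \eqref{defs} gives
\be\label{e0}
e_0=1+M-e_1-e_2-\frac{\theta^2}{4K^2}\,.
\ee
The boundary problem is reduced in this way to the single equation $\al_0=2KZ(\psi_0|M)$ for the single unknown $M$.

To compute the area, note that $z=\tau\sqrt D\,[1+O(\tau^2)]$ near $\tau=0$, and similarly at the other end. A cutoff $z\ge\epsilon$ thus produces the perimeter divided by $\epsilon$, plus the finite part of the $\tau$-integral. We have
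\be
\int_\epsilon^{2K-\epsilon}\!\!d\tau\,(y-e_0)=\frac2\epsilon+2\big[(1-e_0)K-E\big]+O(\epsilon)\,,\qquad \oint d\s\,(w-e_0)=4\sqrt{d_2}\,E(m)\,.
\ee
Integrating \eqref{metric} we obtain
\be\label{area}
\A=\frac{8}{\sqrt{d_2}}\Big\{K(m)\big[(1-e_0)K-E\big]-d_2\,E(m)\,K\Big\}\,.
\ee
For concentric circles with $\theta=0$ one has $e_1=e_2=M$ and $e_0=1-M$. Then \eqref{area} becomes the known value $-4\pi[E-(1-M)K]/\sqrt{2M-1}$ \cite{oz,df}.

\subsection{Range of existence and Gross-Ooguri transition}

In this subsection $\theta=0$. Let $\delta=1-M$, and for $e=e_{1,2}$ write $e=1-\delta\,t$. With the substitution $y=1+\delta\,s$, the corresponding angle is
\be\label{twoforms}
\al=\int_1^\infty\frac{dy}{y-e}\sqrt{\frac{e(1-e)}{y(y-1)}}\sqrt{\frac{e-M}{y-M}}
=\int_0^\infty\frac{ds}{s+t}\sqrt{\frac{t(1-t)}{s(1+s)}}\sqrt{\frac{1-\delta\,t}{1+\delta\,s}}\,.
\ee
The first form decreases with $M$ at fixed $e$. The second increases with $M$ at fixed $t$, and equals $2\arccos\sqrt t$ at $\delta=0$. By \eqref{mono}, $\al$ increases with $e$ and decreases with $t$. It follows that, at fixed $\al\in(0,\pi)$, both $e$ and $t$ are continuous and strictly increasing functions of $M$, and that
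\be\label{tlim}
t(M)<\cos^2\frac\al2\,,\qquad \lim_{M\to1}t(M)=\cos^2\frac\al2\,.
\ee
For $\al=0$ one has simply $e=M$ and $t=1$.

Now fix $\al_1\le\al_2<\pi$. Eq.~\eqref{e0} reads $e_0=\delta\,(t_1+t_2-1)$, so the conditions on $e_0$ in \eqref{range} become
\be\label{conds}
e_0\ge0\ \Leftrightarrow\ t_1+t_2\ge1\,,\qquad\qquad e_0\le M\ \Leftrightarrow\ e_1+e_2\ge1\,.
\ee
By \eqref{tlim}, the first condition can hold only if $\cos\al_1+\cos\al_2>0$, that is,
\be\label{triangle}
\al_1+\al_2<\pi\,.
\ee
In particular the angles of the solution always lie in the domain \eqref{domain}.

Conversely, assume \eqref{triangle}. Both conditions then hold strictly for $M$ close to 1. By monotonicity they hold precisely on an interval $[M_0,1)$, and strictly in its interior. At $M_0$ one has $e_0=0$ or $e_0=M$, so that $\nu_0=0$. If $\al_1>0$, then $e_1>M\ge e_0$ and the endpoint is a regular solution with $\al_0=0$. If $\al_1=0$, then $e_0=\delta\,t_2>0$, so the endpoint has $e_0=M_0=e_1>0$. It is excluded by \eqref{range}, in agreement with the fact that the circles then intersect.

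The function $\al_0(M)$ is continuous and positive on $(M_0,1)$. It satisfies $\al_0\le2K\nu_0/(1-e_0)$, and so it vanishes at $M_0$. It also vanishes as $M\to1$, where $\nu_0^2\le e_0=O(\delta)$ and $K$ grows only logarithmically. Hence it attains a positive maximum,
\be\label{astar}
\al_*(\al_1,\al_2)=\max_{M_0<M<1}2K\,Z(\psi_0|M)\,.
\ee
This proves (i). There are at least two solutions for $0<\al_0<\al_*$, as for concentric circles. For $\al_0=0$ there is exactly one.

Let us compare the action with that of two hemispheres. For $\al_0=0$ we use the argument behind the isoperimetric inequality of \cite{bern,nguyen}. Let $f=X^0=b_0\sqrt{y-e_0}$ and $\nabla=(\del_\tau,\del_\s)$. Then $\nabla^2f=2gf$. Also $(\nabla f)^2\le g(f^2-1)$, since the gradient of $X^0$ in $\mathbb H^5$ has squared length $f^2-1$. Therefore
\be
\nabla^2\log(1+f)=\frac{2gf}{1+f}-\frac{(\nabla f)^2}{(1+f)^2}\ \ge\ g\,.
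\ee
The inequality is strict at the minimum of $f$, where $f^2=(1-e_0)/d_2>1$. Integrate it over $\epsilon<\tau<2K-\epsilon$. On the left, each boundary contributes
\be
\oint d\s\,\Big(\frac1\epsilon-\frac1{b_0}\Big)+O(\epsilon)=\frac\ell\epsilon-2\pi+O(\epsilon)\,.
\ee
The right side gives $2\ell/\epsilon+\A+O(\epsilon)$. Thus $\A<-4\pi$, which completes the proof of (ii).

It follows that $\A<-4\pi$ for $M$ near $M_0$ when $\al_1>0$. The same holds for $\al_1=0$, because then $\ell\to\infty$ as $M\to M_0$, while $(1-e_0)K-E$ has a negative limit. At the other end of the interval we expand \eqref{area}, using $m=\delta(t_1-t_2)+O(\delta^2)$ and $E=1+\ha\delta K+O(\delta)$:
\be
\A=-4\pi+2\pi\,\delta\,K\,(t_1+t_2-1)+O(\delta)\,.
\ee
This exceeds $-4\pi$ for small $\delta$. For every $(\al_1,\al_2)$ obeying \eqref{triangle}, the curve of solutions therefore passes through a Gross-Ooguri point $\A=-4\pi$. Its position is determined by \eqref{angles} and \eqref{area}.

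\subsection{Semiclassical correlation function}

We now allow any $\kappa$. On the solution \eqref{sol}, the quantity in square brackets in \eqref{vert} equals $\sqrt D/(B_0-B_1\cos\chi-B_2\sin\chi)$, where
\be\label{Bs}
\begin{gathered}
B_0=\sqrt{y-e_0}\,\big(e^{\phi_0}+x'^2e^{-\phi_0}\big)\,,\\
B_1=2\sqrt{y-e_1}\,(x'_1\cos\phi_1+x'_2\sin\phi_1)\,,\qquad
B_2=2\sqrt{y-e_2}\,(x'_3\cos\phi_2+x'_4\sin\phi_2)\,.
\end{gathered}
\ee
Using $d\s=d\chi/\sqrt D$ and $g=y-e_0-d_1d_2/D$, we find
\be\label{corr}
\C(x')=2\int_0^{2K}\!d\tau\ e^{ij\sqrt\kappa\,\tau}\int_0^{2\pi}\!d\chi\ \frac{D^{(\Delta-3)/2}\,\big[(y-e_0)D-d_1d_2\big]}{(B_0-B_1\cos\chi-B_2\sin\chi)^\Delta}\,.
\ee
Apart from the four invariants of the loops, this depends on all four coordinates of the operator.

For even $\Delta$ the $\chi$-integrand is rational in $\cos\chi$, $\sin\chi$ and $\sqrt D$, and the integral is a complete elliptic one. For odd $\Delta$ it is elementary. The numerator is then a homogeneous polynomial of degree $\Delta-1$ in $\cos\chi$ and $\sin\chi$, so it can be generated by the derivatives $\del_k=\del/\del B_k$ acting on $(B_0-B_1\cos\chi-B_2\sin\chi)^{-1}$. With ${\cal D}=d_1\del_1^2+d_2\del_2^2$,
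\be
\C=\frac{4\pi}{(\Delta-1)!}\int_0^{2K}\!\!d\tau\,e^{ij\sqrt\kappa\,\tau}\,{\cal D}^{\frac{\Delta-3}2}\big[(y-e_0){\cal D}-d_1d_2(\del_1^2+\del_2^2)\big]\frac1{\sqrt{B_0^2-B_1^2-B_2^2}}\,.
\ee
We consider three special cases.

\subsubsection{Concentric circles}

For $e_1=e_2=M$ the phases $\phi_{1,2}$ vanish and $D=d_2$ is constant. The variables of \cite{at} are recovered by rescaling $(\tau,\s)$ by $\sqrt{d_2}$ and setting
\be
u^2=\frac{d_2}{y-M}\,,\qquad v=\phi_0\,,\qquad p=\frac{\nu_0}{d_2^{3/2}}\,,\qquad {\cal J}^2=-\frac{\kappa}{d_2}\,.
\ee
Eq.~\eqref{corr} then becomes the correlator of sections 3.2 and 4.1 of that paper.

\subsubsection{Linked circles with the operator at the centre}

Take $\al_0=\theta=0$, $\Delta=4$ and $x'=0$. The two integrals factorize, and
\be
\C(0)=\frac{8\sqrt{d_2}}3\Big\{I_1\big[2(d_1+d_2)E(m)-d_1K(m)\big]-3d_1d_2\,I_2\,E(m)\Big\}\,,
\ee
where $I_n=\int_0^{2K}d\tau\,(y-e_0)^{-n}$. Explicitly,
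\be
I_1\big|_{e_0=0}=\frac{2(K-E)}M\,,\quad I_1\big|_{e_0=M}=\frac{2[E-(1-M)K]}{M(1-M)}\,,\quad I_2=\frac{2[(d_1+d_2)I_1-K]}{3Q'(e_0)}\,.
\ee
The last relation follows by integrating $\del_\tau^2(y-e_0)^{-1}$ over $\tau$. For $e_0=0$ and $M\to1$ we get $\C(0)\to8\pi/3$, which is the value of \eqref{vert} on two hemispheres.

\subsubsection{Nearly coincident circles}

Let $\theta=0$ and let $M$ and all the $e_i$ tend to $\ha$. Then all the $\al_i$ are small, and the local distance $\rho$ between the circles is given by $\rho^2=\al_0^2+\al_1^2\cos^2\chi+\al_2^2\sin^2\chi$. To leading order $Q(e_i)=\frac14(M-e_i)$, and
\be
\int_0^{2K}d\tau\,(y-\ha)^{1-\Delta/2}=2^{(\Delta-3)/2}\,\frac{\sqrt\pi\,\Gamma(\frac{\Delta-1}4)}{\Gamma(\frac{\Delta+1}4)}\,.
\ee
The case $\Delta=4$ of this integral gives the $\al_i$. One finds $\rho^2=2\gamma_0^2D$, with $\gamma_0=2\sqrt\pi\,\Gamma(\frac34)/\Gamma(\frac14)$. Eqs.~\eqref{area} and \eqref{corr} reduce to
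\be
\A\simeq-\frac{8\pi^3}{\Gamma(\frac14)^4}\oint\frac{d\chi}{\rho(\chi)}\,,\qquad
\C\simeq\frac{\sqrt\pi\,\Gamma(\frac{\Delta-1}4)}{\Gamma(\frac{\Delta+1}4)}\oint d\chi\,\frac{[\rho(\chi)/\gamma_0]^{\Delta-1}}{|x(\chi)-x'|^{2\Delta}}\,,
\ee
where $x(\chi)$ runs over $C_i$ and $x'$ is held fixed away from it. The first expression is the quark-antiquark potential of \cite{malda} integrated along a contour of varying width, which is an independent check of the non-symmetric solution. For constant $\rho=\gamma_0\,p^{-1/2}$ the second is the large $p$ result of \cite{at}.

\section{Case of two skew straight lines}

Two skew lines are circles that meet at infinity. They arise at the endpoint excluded in section 3.3. Take $\kappa=0$, $0<M<\ha$ and $e_1=M$, and let $d_1\to0$. Then $m\to1$, $e_2\to1-M$ and $\nu_0^2\simeq M(1-M)\,d_1$. We use the Poincar\'e coordinates
\be
\frac1z=\ha\sqrt{d_1}\,(X^0+X^2)\,,\qquad (x_1,x_2,x_3)=z\,(X^4,X^5,X^1)\,.
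\ee
In these coordinates \eqref{sol} converges, with all derivatives, on compact sets of $(\tau,\s)$. With $\omega=\sqrt{1-2M}$ and $c=\sqrt{M(1-M)}$, the limiting solution is
\be\label{skew}
\begin{gathered}
z=\frac{\cosh\omega\s}{\sqrt{y-M}}\,,\qquad x_1+ix_2=\frac{\sinh\omega\s}{\omega}\sqrt{\frac{y-1+M}{y-M}}\;e^{i\phi_2}\,,\\
x_3=c\int_0^\tau\frac{d\tau}{y-M}\,,\qquad \phi_2=\omega c\int_0^\tau\frac{d\tau}{y-1+M}\,,\qquad -\infty<\s<\infty\,.
\end{gathered}
\ee
It ends on two straight lines. Their separation $h_0$ and their angle $\gamma$, measured from the antiparallel configuration, are
\be
h_0=\frac{2I}c\,,\qquad I\equiv E-(1-M)K\,,\qquad \gamma=\pi\big[1-\Lambda_0(\psi|M)\big]\,,\qquad \sin^2\psi=\frac M{1-M}\,.
\ee
By the monotonicity properties of \eqref{twoforms}, $\gamma$ decreases strictly from $\pi$ to 0 as $M$ goes from 0 to $\ha$. Every angle occurs exactly once, and any separation $h$ is obtained by a dilatation.

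Each section $x_3={\rm const}$ of \eqref{skew} is a hyperbola in a vertical plane. This plane turns at the rate
\be
\frac{d\phi_2}{dx_3}=\omega\,\frac{y-M}{y-1+M}\,,
\ee
which is not constant. The generalized helicoid ansatz of \cite{jp,gps} assumes a constant rate, and so does not contain this solution.

To find the area we cut off the surface by $x_1^2+x_2^2+z^2\le L^2$. The left side equals $\omega^{-2}\sinh^2\omega\s+(y-M)^{-1}$, so that $|\s|\le\omega^{-1}\log(2\omega L)+O(L^{-2})$. The metric factor is $g=y-M-\omega^2/\cosh^2\omega\s$, and the finite part of $\int d\tau\,(y-M)$ is $-2I$. We drop the perimeter term $4L/\epsilon$ and rescale $L\to Lh_0/h$. For $L\gg h$ this gives
\be
\A=-\frac{4I}{\omega}\,\log\Big(\frac{4\omega I}{c}\,\frac Lh\Big)-4\omega K+o(1)\,.
\ee
The logarithm comes from the two ends of the surface, which approach the cusp solution of \cite{dgo}. This confirms the cusp dominance found in \cite{gps}, and the formula also fixes the finite term.

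\section{Completeness of the family of solutions}

Let $X$ be a conformal minimal immersion of a cylinder $0<\tau<T$ into $\mathbb H^5$, so that \eqref{eom} holds with $\kappa=0$ and $g>0$. We call it a \emph{regular annulus} if $\tau(T-\tau)X$ extends smoothly to the closed cylinder, and its boundary values are nowhere zero and trace out two circles, once each and with non-zero speed. By a \emph{zero mode} we mean a non-trivial normal vector field which solves the linearized minimal surface equation and whose length is $O(\tau^2(T-\tau)^2)$. Such a field is normalizable and does not move the circles.

We shall prove the following form of (iii): \emph{a regular annulus either has a zero mode or is, up to an isometry and a linear change of $(\tau,\s)$, one of the surfaces \eqref{sol} with $\kappa=0$.}

\subsection{A normalizable Jacobi field}

With $\del=\ha(\del_\tau-i\del_\s)$, the equations are
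\be\label{cx}
\del\bdel X=\ha gX\,,\qquad \del X\cdot\del X=0\,,\qquad \del X\cdot\bdel X=\ha g\,.
\ee
They imply that $\xi=\del^2X-g^{-1}\del g\,\del X$ is normal to the surface, and that $U=\del^2X\cdot\del^2X=\xi\cdot\xi$ is holomorphic.

Near $\tau=0$ expand $X=\tau^{-1}X_{-1}+X_0+\dots$, where $X_{-1}$ is null. At order $\tau^{-3}$ the first equation in \eqref{cx} gives $X_{-1}'^2=1$. Writing $g=\tau^{-2}+g_{-1}\tau^{-1}+\dots$, the next order gives $X_0=-g_{-1}X_{-1}$. But then $g_{-1}=2X'_{-1}\cdot X'_0=-2g_{-1}$. Hence $X_0=0$ and $g=\tau^{-2}+O(1)$.

Since the boundary is a circle, $X_{-1}(\s)$ lies in a fixed subspace $\mathbb R^{1,2}$. Let a hat denote the projection onto the orthogonal $\mathbb R^3$. The same equation at orders $\tau^{-1}$ and $\tau$ gives $\hat X_1=\hat X_3=0$, so that
\be\label{hat}
\hat X=\tau^2\,n(\s)+O(\tau^4)
\ee
for some real vector $n$. The projections of $X$ and of the two unit tangent vectors are all $O(\tau^2)$. Consequently, the normal parts of an orthonormal basis of $\mathbb R^3$ form a normal frame which is orthonormal up to $O(\tau^4)$. To this accuracy, scalar products of normal vectors can be computed from their projections.

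From \eqref{hat} we find $\hat\xi=\tha n+O(\tau)$, so $U\to\frac94n^2$ at the boundary. The same argument applies at $\tau=T$. Thus the holomorphic function $U$ is real on both boundaries, and it must be a real constant.

Now define
\be\label{Vdef}
H=\frac{\del^2g+2U}{g}\,,\qquad V=\im\big(\del^3X-H\,\del X\big)\,.
\ee
From \eqref{cx} we have $\del^3X\cdot X=0$, $\del^3X\cdot\del X=-U$ and $\del^3X\cdot\bdel X=\ha\del^2g$. The tangential part of $\del^3X$ is therefore $g^{-1}(\del^2g\,\del X-2U\bdel X)$, and $V$ is the normal part of $\im\del^3X$.

To see that $V$ is a Jacobi field, choose locally a function $\beta$ with $\bdel\beta=-\tha\del g$, and put $Y=\del^3X+\beta\,\del X$. Differentiating \eqref{cx} gives
\be
\bdel Y=\ha g\,\xi+(\dots)X\,,\qquad \del\bdel Y=\ha g\,Y+(\dots)X\,,
\ee
where the dots stand for scalar functions. Moreover,
\be
Y\cdot X=0\,,\qquad \bdel Y\cdot\bdel X=0\,,\qquad \del Y\cdot\del X=-\tha\del U=0\,.
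\ee
Together these say that $Y$ solves the linearized equations of motion and the linearized Virasoro constraints. This system is real, so $\im Y$ solves it too. Its normal part $V$ then solves the linearized minimal surface equation.

Near $\tau=0$ we have $H=\tha\tau^{-2}+O(1)$ and $\im H=O(\tau^2)$. Using \eqref{hat},
\be
\im\del^3\hat X={\textstyle\frac18}(\del_\s^3-3\del_\tau^2\del_\s)\hat X=-{\textstyle\frac34}n'+O(\tau^2)\,,\qquad
\im(H\del\hat X)=-{\textstyle\frac34}n'+O(\tau^2)\,.
\ee
The leading terms cancel in \eqref{Vdef}. Hence $|V|=O(\tau^2)$, and likewise at the other end. Either $V$ is a zero mode, or $V$ vanishes identically.

\subsection{Separation of variables}

Suppose that $V\equiv0$. Then $\im Y=\im[(H+\beta)\del X]$, and the constraint $\bdel(\im Y)\cdot\bdel X=0$ becomes $\bdel(H+\beta)=0$. In other words,
\be\label{dH}
\bdel H=\tha\,\del g\,.
\ee
Applying $\del$, using $\del^2g=gH-2U$ and taking the imaginary part, we get
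\be
(\del_\tau^2+\del_\s^2)\im H=6g\,\im H\,.
\ee
Since $g>0$ and $\im H$ vanishes on both boundaries, the maximum principle gives $\im H=0$. But $\im H=-\dot g'/(2g)$. Therefore $g=y(\tau)-w(\s)$ for some functions $y$ and $w$, with $w$ periodic.

Eq.~\eqref{dH} now integrates to $H=\tha(y+w)-\bar e$, where $\bar e$ is a constant. The definition of $H$ becomes
\be
{\textstyle\frac14}(\ddot y+w'')+2U=\tha(y^2-w^2)-\bar e\,(y-w)\,.
\ee
This equation separates. Integrating once,
\be
\dot y^2=4Q(y)\,,\qquad w'^2=-4P(w)\,,
\ee
where $Q$ and $P$ are monic cubics, each with sum of roots $\bar e$. Also, eliminating $\ddot X=2gX-X''$ from $V=0$ gives
\be\label{third}
X'''+(3w-\bar e)\,X'+\tha\,w'X=0\,.
\ee
The coefficients of this equation do not depend on $\tau$.

If $w$ is not constant, it oscillates between two roots $e_1<e_2$ of $P$, and the third root satisfies $e_0<e_1$. If $w$ is constant, then $P'(w)=0$, and we choose the integration constant in $P$ so that $e_1=e_2=w$. In that case $3w-\bar e=e_1-e_0$. This must be positive, since $X$ is periodic and non-constant in $\s$. In both cases $w$ is given by \eqref{wdef} after a shift of $\s$.

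The functions \eqref{bvec} obey \eqref{lameb} and $(w-e_i)b_i'=\ha w'b_i$. They therefore form a basis of solutions of \eqref{third}. Hence $X=\sum_ib_i(\s)a_i(\tau)$ for some vectors $a_i(\tau)\in\mathbb R^{1,5}$, and the equation of motion gives
\be\label{lamea}
\ddot a_i=(2y+e_i-\bar e)\,a_i\,.
\ee

It remains to identify these vectors. The only homogeneous quadratic relation among the $b_i$ is the first one in \eqref{ids}. The condition $X\cdot X=-1$ thus implies $a_i\cdot a_j=\eta_i(\tilde y-e_i)\delta_{ij}$ for some function $\tilde y(\tau)$. The computation \eqref{checks} gives $X'^2=\tilde y-w$, so that $\tilde y=y$. The constraint $\dot X\cdot X'=0$ reduces to
\be
\sum_{i<j}(\dot a_i\cdot a_j)\,(b_ib_j'-b_jb_i')=0\,.
\ee
The three Wronskians equal $-b_2$, $b_1$ and $b_0$, and are linearly independent. Hence $\dot a_i\cdot a_j=0$ for $i\ne j$. By \eqref{lamea}, also $\dot a_i\cdot\dot a_j=0$.

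The three vectors therefore move in three fixed, mutually orthogonal subspaces of dimension at most two, which we complete to planes. Since $g>0$, we have $y>e_2$, so $a_0$ is timelike. Its plane is Lorentzian and the other two are Euclidean. Up to an isometry the $a_i$ then take the form \eqref{avec}, with real $\nu_i\ge0$. Comparing \eqref{lamea} with the radial equation, as in \eqref{radial}, gives $\eta_i\nu_i^2=-Q(e_i)$. In particular, $Q(e_0)\ge0\ge Q(e_1)$.

Finally, $y\to\infty$ at both ends, so the minimum of $y$ is the largest root $q_2$ of $Q$, and $q_2>e_2$. The quadratic $Q(y)/(y-q_2)$ is non-positive at $e_0$ and non-negative at $e_1$. Its roots are therefore real, with $q_0\le e_0\le q_1\le e_1$. A common shift of $y$ and $w$ and a rescaling of $(\tau,\s)$ bring $(q_0,q_1,q_2)$ to $(0,M,1)$. This yields \eqref{range} and $\bar e=1+M$, that is, $\kappa=0$. The period of $\s$ is $\ell$ because each circle is covered once. This completes the proof.

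Combining this with section 3.3, we see that circles with $\al_1+\al_2=\pi$ or $\al_0>\al_*$ bound no regular annulus free of zero modes. Linked circles in $\mathbb R^3$ bound at most one.

\section{Concluding remarks}

We have extended the strong-coupling correlator of two circular Wilson loops and a dilaton operator from concentric circles to circles in general position. Although the surfaces generically have no continuous symmetry, they are as explicit as the catenoid. Other light operators can be evaluated on them in the same way.

Three questions are left open. First, we have not excluded annuli outside the family that carry zero modes. Accordingly, we have not proved that the member of the family with the lowest action is the absolute minimum, and we have not studied the spectrum of fluctuations. Second, we have shown that at least two solutions exist for $0<\al_0<\al_*$, but not that there are exactly two. Third, statements (i)--(iii) were established only for equal scalar couplings, although the solution, its action and the correlator are valid for any $\kappa$.

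It would also be interesting to continue \eqref{skew} to Minkowski signature and apply it to the eikonal amplitudes of \cite{jp,gps}.

\appendix
\section*{Appendix A: Conformal invariants of two circles}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Each circle bounds a totally geodesic $\mathbb H^2\subset\mathbb H^5$. If the circles are disjoint, the distance between a point of one $\mathbb H^2$ and a point of the other diverges when either point goes to infinity. It therefore attains a minimum $\al_0\ge0$, along a geodesic orthogonal to both. If $\al_0=0$, we take any geodesic through the common point that is orthogonal to both tangent planes; one exists in five dimensions. An isometry maps this geodesic to the axis $x=0$, with the two foot points at $z=1$ and $z=e^{\al_0}$. The circles are then centred at the origin and have radii 1 and $e^{\al_0}$.

Choose orthonormal bases $f_k$ and $\tilde f_k$, $k=1,2$, of their planes, oriented according to $C_i$ and to the reverse of $C_f$. By rotating the two bases we can arrange that
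\be
f_k\cdot\tilde f_l=\delta_{kl}\cos\al_k\,,\qquad \cos\al_1\ge|\cos\al_2|\,.
\ee
An $O(4)$ transformation then gives \eqref{normal} and \eqref{domain}. The construction shows that the $\al_i$ are conformal invariants. It also shows that the symmetry group of the pair is finite unless $\al_1=\al_2$ or $\al_1+\al_2=\pi$.

If the circles lie in $\mathbb R^3$, the two hyperbolic planes lie in $\mathbb H^4$, and they meet exactly when the circles are linked. So linked circles have $\al_0=0$. For unlinked circles, the two planes spanned by $f_k$ and $\tilde f_k$ lie in a three-dimensional space and share a line, so that $\al_1=0$.

As an example, take oppositely oriented unlinked circles of radii $R$ and $\tilde R$ in parallel planes a distance $h$ apart, with axes displaced by $s$. Each circle is the intersection of a plane and a sphere that meet orthogonally. The unit vectors in $\mathbb R^{1,4}$ representing these have the matrix of scalar products
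\be
\begin{pmatrix}1& h/\tilde R\\[1mm] -h/R&\ (R^2+\tilde R^2-s^2-h^2)/(2R\tilde R)\end{pmatrix}.
\ee
In the frame \eqref{normal} the corresponding matrix is ${\rm diag}(\cosh\al_0,\cos\al_2)$. Equating singular values gives
\be
\cosh\al_0\pm\cos\al_2=\frac{\sqrt{\big[(R\pm\tilde R-s)^2+h^2\big]\big[(R\pm\tilde R+s)^2+h^2\big]}}{2R\tilde R}\,.
\ee
The surfaces \eqref{sol} with $e_1=M$ describe this configuration. For $s=0$ one has $\al_2=0$, and they reduce to the catenoids of \cite{zar,oz}.

\begin{thebibliography}{99}

\bibitem{malda} J.~M.~Maldacena, ``Wilson loops in large $N$ field theories,'' hep-th/9803002; S.-J.~Rey and J.-T.~Yee, hep-th/9803001.

\bibitem{bcfm} D.~Berenstein, R.~Corrado, W.~Fischler and J.~M.~Maldacena, ``The operator product expansion for Wilson loops and surfaces in the large $N$ limit,'' hep-th/9809188.

\bibitem{at} L.~F.~Alday and A.~A.~Tseytlin, ``On strong-coupling correlation functions of circular Wilson loops and local operators,'' arXiv:1105.1537.

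\bibitem{hern} R.~Hern\'andez, ``Semiclassical correlation functions of Wilson loops and local vertex operators,'' arXiv:1202.4383.

\bibitem{zar} K.~Zarembo, ``Wilson loop correlator in the AdS/CFT correspondence,'' hep-th/9904149.

\bibitem{oz} P.~Olesen and K.~Zarembo, ``Phase transition in Wilson loop correlator from AdS/CFT correspondence,'' hep-th/0009210.

\bibitem{df} N.~Drukker and B.~Fiol, ``On the integrability of Wilson loops in $AdS_5\times S^5$: some periodic ansatze,'' hep-th/0506058.

\bibitem{dk} A.~Dekel and T.~Klose, ``Correlation function of circular Wilson loops at strong coupling,'' arXiv:1309.3203.

\bibitem{go} D.~J.~Gross and H.~Ooguri, ``Aspects of large $N$ gauge theory dynamics as seen by string theory,'' hep-th/9805129.

\bibitem{gmns} L.~Griguolo, S.~Mori, F.~Nieri and D.~Seminara, ``Correlators of Hopf Wilson loops in the AdS/CFT correspondence,'' arXiv:1203.3413.

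\bibitem{nguyen} M.~T.~Nguyen, ``Weighted monotonicity theorems and applications to minimal surfaces of $\mathbb H^n$ and $S^n$,'' arXiv:2105.12625.

\bibitem{kz} M.~Kruczenski and S.~Ziama, ``Wilson loops and Riemann theta functions II,'' arXiv:1311.4950.

\bibitem{kw} S.~Kobayashi and P.~Wang, ``Bj\"orling constructions for minimal surfaces and reflected Willmore tori,'' arXiv:2612.40138.

\bibitem{jp} R.~A.~Janik and R.~Peschanski, ``Minimal surfaces and Reggeization in the AdS/CFT correspondence,'' hep-th/0003059.

\bibitem{gps} M.~Giordano, R.~Peschanski and S.~Seki, ``Eikonal approach to ${\cal N}=4$ SYM Regge amplitudes in the AdS/CFT correspondence,'' arXiv:1110.3680.

\bibitem{cu} I.~Castro and F.~Urbano, ``New examples of minimal Lagrangian tori in the complex projective plane,'' Manuscripta Math.\ {\bf 85} (1994) 265.

\bibitem{joyce} D.~Joyce, ``Constructing special Lagrangian $m$-folds in $\mathbb C^m$ by evolving quadrics,'' Math.\ Ann.\ {\bf 320} (2001) 757; ``Special Lagrangian 3-folds and integrable systems,'' math/0101249.

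\bibitem{art} G.~Arutyunov, J.~Russo and A.~A.~Tseytlin, ``Spinning strings in $AdS_5\times S^5$: new integrable system relations,'' hep-th/0311004.

\bibitem{shiff} M.~Shiffman, ``On surfaces of stationary area bounded by two circles, or convex curves, in parallel planes,'' Ann.\ Math.\ {\bf 63} (1956) 77.

\bibitem{ps} U.~Pinkall and I.~Sterling, ``On the classification of constant mean curvature tori,'' Ann.\ Math.\ {\bf 130} (1989) 407.

\bibitem{as} M.~Abramowitz and I.~A.~Stegun, \emph{Handbook of Mathematical Functions}, Dover (1972).

\bibitem{bern} J.~Bernstein, ``A sharp isoperimetric property of the renormalized area of a minimal surface in hyperbolic space,'' Proc.\ Amer.\ Math.\ Soc.\ {\bf 150} (2022).

\bibitem{dgo} N.~Drukker, D.~J.~Gross and H.~Ooguri, ``Wilson loops and minimal surfaces,'' hep-th/9904191.

\end{thebibliography}

\end{document}
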